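\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\udl}{\underline}
\newcommand{\ovl}{\overline}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\bR}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\leb}{Leb}

\begin{document}

\title{A short convergence proof for stochastic mirror descent\\
in nonparametric adaptive importance sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the sequential approximation of a density $f$, known up to
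a constant factor, by the stochastic mirror descent algorithm of Bianchi,
Delyon, Portier and Priser. Their main theorem states that, for a fixed
learning rate $\eta$, the sampling densities $q_n$ tend to $f$ locally
uniformly with probability one. We give a short and self-contained proof. It
rests on one estimate: on the whole space, the noise is small relative to the
conditional mean of the iterate, up to a negligible remainder. Convergence then
follows from scalar inequalities. The proof also needs fewer assumptions. It
uses no tail condition, and a single, weaker condition on the step size and the
bandwidth covers every $\eta\in(0,1]$.
\end{abstract}

\section{Introduction}

Suppose that a probability density $f$ on $\bR^d$ can be evaluated pointwise,
up to a multiplicative constant. \textit{Adaptive importance sampling} draws
points one after another and uses the evaluations collected so far to bring the
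sampling density $q_n$ closer to $f$. A natural model for the update is
\textit{mirror descent} \cite{BT03} on the Kullback--Leibler divergence. With a
\textit{learning rate} $\eta\in(0,1]$, it replaces a density $q$ by a multiple
of
\[
 Tq:=f^\eta q^{1-\eta}.
\]

Bianchi, Delyon, Portier and Priser \cite{BDPP24} implement this update by
stochastic approximation. A point $X$ drawn from $q$ contributes a kernel
centered at $X$, with weight $(f(X)/q(X))^\eta$. The mean of this contribution
is a smoothed version of $Tq$. The contributions are averaged, normalized, and
mixed with a small amount of a fixed density $q_0$. They prove that the
resulting algorithm, called MIDAS, converges almost surely to $f$, uniformly on
compact sets. The main obstacle is that, for $\eta<1$, the equation $Tq=q$
allows $q(x)=0$ as well as $q(x)=f(x)$. One must show that the noise does not
push the algorithm toward the first solution.

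\textbf{Related algorithms.} For $\eta=1$, Delyon and Portier \cite{DP21}
obtain uniform convergence rates for a mixture of a weighted kernel estimate and
a fixed density. Tempered weights are analyzed in \cite{DHDS16} with a learning
rate tending to $0$, and in \cite{KP22} with a learning rate tending to $1$.
More recently, \cite{CJD26} combines the mirror step with Markov moves and
proves geometric bounds for the idealized iteration. For MIDAS with fixed
$\eta<1$, the only convergence proof we know is that of \cite{BDPP24}.

\textbf{Contribution and related results.} We give a simpler proof of
\cite[Theorem~1]{BDPP24}. The original proof bounds the absolute size of the
noise on growing balls, by means of a uniform Freedman inequality from
\cite{DP21} and of variance estimates that differ for $\eta<1/2$ and
$\eta\ge1/2$. It then builds an auxiliary process below the iterates to keep
them away from $0$, and uses tail assumptions to control what happens outside
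the balls.

We use instead that the iterate is a sum of small \emph{nonnegative} terms, so
that its \emph{relative} error is small. Our bound on the probability of a
large error at a point $x$ is integrable in $x$, and therefore yields an
estimate on all of $\bR^d$ at once. This removes the variance estimates, the two
regimes for $\eta$, the growing balls, the tail estimates and the auxiliary
minorant. The whole proof consists of one proposition, two short lemmas and
three pathwise steps, and it quotes no concentration inequality. It also shows
that the stronger condition imposed in \cite{BDPP24} for $\eta<1/2$ is
unnecessary, which confirms an expectation stated in Section~6 of that paper.

Several ingredients are not new. From \cite{BDPP24} we keep the decomposition of
the iterate into conditional means and noise, the observation that $q_0$
protects the algorithm from noise below a certain scale, the use of the
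sublinearity of $t\mapsto t^{1-\eta}$, and the order of the argument
(positivity, lower bound, normalizing constant, upper bound). The exponential
comparison of a sum of nonnegative variables with the sum of their conditional
means goes back to Freedman \cite{Fre73}; see also \cite[Lemma~A.4]{FR23}.
Lemma~\ref{lem:chernoff} is a variant that retains the mean as a factor.
Bounding a supremum through an integral is a classical device, in the spirit of
\cite{GRR70}. Finally, we pass to the limit with the half-relaxed limits of
Barles and Perthame \cite{BP87}, as is done for monotone schemes in \cite{BS91}.
They take the place of the comparison of nested balls in \cite{BDPP24}.

\textbf{Outline.} Section~\ref{s2} recalls the algorithm. Section~\ref{s3}
states the theorem and explains the idea of the proof. Section~\ref{s4} extends
it to the subsampling variant, and Section~\ref{s5} mentions two remaining
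questions. Complete proofs are in the Appendix.

\section{The algorithm}\label{s2}

Let $f$, $q_0$ and $K$ be probability densities on $\bR^d$, let $f_u$ be a
positive multiple of $f$, and fix $\eta\in(0,1]$. Write $K_b(x)=b^{-d}K(x/b)$.
The algorithm depends on deterministic step sizes $\gamma_n\in(0,1]$, bandwidths
$b_n>0$ and mixture weights $\lambda_n\in(0,1]$, with $\lambda_0=1$. (Initial
step sizes larger than one are covered by Remark~\ref{rem:steps}.)

Let $\cF_n=\sigma(X_1,\dots,X_n)$ and $g_0=0$. For $n\ge1$, the point $X_n$ has
conditional density $q_{n-1}$ given $\cF_{n-1}$, and
\begin{align}
 g_n&=(1-\gamma_n)g_{n-1}+\gamma_n w_n^\eta K_{b_n}(\cdot-X_n),
 & w_n&:=\frac{f_u(X_n)}{q_{n-1}(X_n)},\label{eq:g}\\
 q_n&=(1-\lambda_n)\frac{g_n}{Z_n}+\lambda_nq_0,
 & Z_n&:=\int g_n.\label{eq:q}
\end{align}
If $Z_n=0$, we set $q_n=q_0$. The sequence $(q_n)_{n\ge0}$ is called the
\textit{policy}. Multiplying $f_u$ by $s>0$ multiplies every $g_n$ by $s^\eta$
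and leaves the policy unchanged. We therefore take $f_u=f$ from now on.

\section{Main results}\label{s3}

\subsection{Almost sure convergence}

The first two assumptions concern the three densities.

\begin{assumption}\label{hyp:fq}\
\begin{enumerate}[i)]
\item The densities $f$ and $q_0$ are bounded, and $f$ is continuous.
\item For some $c>0$, we have $q_0\ge cf$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{hyp:K}
The kernel $K$ is bounded, Lipschitz, and positive at the origin.
\end{assumption}

The third concerns the tuning sequences. It does not involve $\eta$.

\begin{assumption}\label{hyp:rate}\
\begin{enumerate}[i)]
\item The sequences $(\gamma_n)$, $(b_n)$ and $(\lambda_n)$ are nonincreasing
and tend to $0$.
\item For all large $n$, $\gamma_n-\gamma_{n+1}\le\gamma_n\gamma_{n+1}$.
\item $\displaystyle\frac{\gamma_n\log n}{\lambda_nb_n^d}\to0$.
\end{enumerate}
\end{assumption}

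\begin{theorem}\label{th:main}
Under Assumptions~\ref{hyp:fq}, \ref{hyp:K} and~\ref{hyp:rate}, with probability
one, the policy \eqref{eq:q} satisfies
\[
 \lim_{n\to\infty}\sup_{x\in A}|q_n(x)-f(x)|=0
 \qquad\text{for every compact set }A\subset\bR^d.
\]
\end{theorem}

This statement contains \cite[Theorem~1]{BDPP24}. Indeed, all our hypotheses
except Assumption~\ref{hyp:rate}-iii) appear among those of that theorem. In
place of it, the theorem assumes $1/n\le C_\gamma\gamma_n$ and
\[
 \frac{n\gamma_n^2\log n}{(\lambda_nb_n^d)^{\max(1,\,2-2\eta)}}\to0.
\]
These imply Assumption~\ref{hyp:rate}-iii), because
$\gamma_n\le C_\gamma n\gamma_n^2$ and $\lambda_nb_n^d\le1$ for large $n$. The
remaining hypotheses of \cite{BDPP24} are not needed: the polynomial tail bounds
on $f$ and $K$, the continuity of $q_0$, and $\sum\gamma_n^2<\infty$.

\subsection{Sketch of the proof}

The function $g_n$ is a sum of $n$ weighted kernels. Let $u_n$ be the sum of
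their conditional means, which is an average of smoothed versions of
$Tq_0,\dots,Tq_{n-1}$. Assumption~\ref{hyp:rate} makes each weighted kernel
$o(\lambda_n^{1-\eta}/\log n)$. A multiplicative Chernoff bound then gives
\[
 g_n=(1+o(1))\,u_n+o(\lambda_n^{1-\eta})\quad\text{uniformly on }\bR^d,
 \qquad \limsup_n Z_n\le1.
\]
The rest is deterministic. On a closed ball where $f$ is positive, let $\mu_n$ be
the infimum of the values taken by $q_0,\dots,q_n$. It is at least of order
$\lambda_n$, and $u_n$ is at least of order $\mu_n^{1-\eta}$ on the ball. The
remainder above is thus negligible, and $q_n$ too is at least of order
$\mu_n^{1-\eta}$. This exceeds $\mu_n$ when $\mu_n$ is small, so $\mu_n$ cannot
decrease to $0$. The lower and upper limits of the policy then satisfy
\[
 \udl q\ge f^\eta\udl q^{\,1-\eta},\qquad \ovl q\le f^\eta\ovl q^{\,1-\eta},
\]
with $\udl q>0$ wherever $f>0$, and with $\ovl q$ finite. Both limits must equal
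$f$.

\subsection{Convergence in total variation}

As in \cite{BDPP24}, pointwise convergence of densities and Scheff\'e's lemma
give the following consequence.

\begin{coro}
Under Assumptions~\ref{hyp:fq}, \ref{hyp:K} and~\ref{hyp:rate},
$\int|q_n-f|\to0$ almost surely.
\end{coro}

\section{Subsampling variant}\label{s4}

Evaluating $q_n$ requires $n$ kernel evaluations. The variant SubMIDAS of
\cite[Section~4.2]{BDPP24} uses only a deterministic number $\ell_n\le n$ of
them. When $Z_n>0$, the density $g_n/Z_n$ is a mixture of the kernels
$K_{b_i}(\cdot-X_i)$, $i\le n$. Draw $\ell_n$ of these kernels independently
according to the mixture weights, call their average $p_n$, and replace
\eqref{eq:q} by
\begin{equation}\label{eq:sub}
 q_n=(1-\lambda_n)p_n+\lambda_nq_0.
\end{equation}
The $\sigma$-field $\cF_n$ now also contains the draws made up to step $n$.
Subsampling with $\eta=1$ is studied in \cite{DP21}. Convergence for a general
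fixed $\eta$ is conjectured in \cite[Section~6]{BDPP24}. It follows from a
second use of the same noise estimate.

\begin{theorem}\label{th:sub}
Let Assumptions~\ref{hyp:fq}, \ref{hyp:K} and~\ref{hyp:rate} hold, and suppose
that $\ell_n\lambda_n^{1-\eta}b_n^d/\log n\to\infty$. Then the conclusion of
Theorem~\ref{th:main} holds for the policy \eqref{eq:sub}.
\end{theorem}

\section{Possible extensions}\label{s5}

The passage to half-relaxed limits gives no rate. It would be interesting to
know whether the rates of \cite{DP21} for smooth targets persist when $\eta<1$.
We also do not know whether the factor $\lambda_n$ in
Assumption~\ref{hyp:rate}-iii) can be improved. It comes from the worst-case
bound $q_n\ge c\lambda_nf$, which is pessimistic once $q_n$ is close to $f$.

\begin{thebibliography}{BDPP24}
\bibitem[Fre73]{Fre73}
D.~Freedman.
Another note on the Borel--Cantelli lemma and the strong law, with the Poisson
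approximation as a by-product. \emph{Ann. Probab.}, 1(6):910--925, 1973.
\end{thebibliography}

\appendix

\section{Proofs}

\subsection{Notation}

Assumptions~\ref{hyp:fq}, \ref{hyp:K} and~\ref{hyp:rate} are in force
throughout. We write $B(x,r)$ for the closed ball of center $x$ and radius
$r>0$, and agree that $t^0=1$ for all $t\in[0,\infty]$. The letter $C$ denotes
deterministic constants. The terms $O(\cdot)$ and $o(\cdot)$ refer to
$n\to\infty$ and never depend on the space variable. The \emph{half-relaxed
limits} of a sequence of nonnegative functions $(h_n)$ are
\[
 \udl h(x):=\lim_{k\to\infty}\ \inf_{n\ge k,\ y\in B(x,1/k)}h_n(y),\qquad
 \ovl h(x):=\lim_{k\to\infty}\ \sup_{n\ge k,\ y\in B(x,1/k)}h_n(y),
\]
with values in $[0,\infty]$.

The coefficients $a_{i,n}:=\gamma_i\prod_{j=i+1}^n(1-\gamma_j)\ge0$ satisfy
\begin{equation}\label{eq:a}
 \frac1{\gamma_n}=O(n),\qquad \sum_{i=1}^na_{i,n}\uparrow1,\qquad
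 \max_{i\le n}a_{i,n}\le C\gamma_n.
\end{equation}
Indeed, Assumption~\ref{hyp:rate}-ii) reads $1/\gamma_{n+1}\le1/\gamma_n+1$,
which gives the first claim. Then $\sum\gamma_n=\infty$, and the second claim
follows from $\sum_ia_{i,n}=1-\prod_{j\le n}(1-\gamma_j)$. The same assumption
also reads $(1-\gamma_{n+1})\gamma_n\le\gamma_{n+1}$, so the third claim, with
$C\ge1$, passes from $n$ to $n+1$ for all large $n$.

Unrolling \eqref{eq:g} gives the first formula below, and the second defines
$u_n$:
\begin{equation}\label{eq:u}
 g_n=\sum_{i=1}^na_{i,n}w_i^\eta K_{b_i}(\cdot-X_i),\qquad
 u_n:=\sum_{i=1}^na_{i,n}\,K_{b_i}*Tq_{i-1}.
\end{equation}
Since $q_{i-1}\ge c\lambda_{i-1}f$, we have $w_i\le1/(c\lambda_{i-1})$ and
$\bE[w_i^\eta h(X_i)\mid\cF_{i-1}]=\int h\,Tq_{i-1}$ for bounded measurable $h$.
Hence $u_n(x)$ is the sum of the conditional means of the terms of $g_n(x)$, and
$\int u_n$ plays the same role for $Z_n=\sum_ia_{i,n}w_i^\eta$. By H\"older's
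inequality $\int Tq_i\le1$, so that $\int u_n\le1$.

\subsection{Proof of Theorem~\ref{th:main}}

\textbf{Step 1: The relative error.} All the probability in the proof is
contained in the next statement, which is proved in Section~\ref{sec:noise}.

\begin{prop}\label{prop:noise}
Almost surely, $\limsup_nZ_n\le1$, and there is a sequence $\varepsilon_n\to0$
such that
\begin{equation}\label{eq:noise}
 |g_n-u_n|\le\varepsilon_n\,(u_n+\lambda_n^{1-\eta})\qquad\text{on }\bR^d.
\end{equation}
\end{prop}

Fix an outcome for which this holds. As
$q_n\ge(1-\lambda_n)g_n/\max(Z_n,1)$, we get
\begin{equation}\label{eq:low}
 q_n\ge(1-o(1))\,u_n-o(\lambda_n^{1-\eta}).
\end{equation}

\textbf{Step 2: Positivity.} Let $B$ be a closed ball on which $f\ge\alpha>0$.
Choose $r>0$ so that $K\ge K(0)/2$ on $B(0,2r)$ and $rb_1$ is at most the radius
of $B$. Every $x\in B$ lies in a ball of radius $rb_i$ contained in $B$.
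Integrating over this smaller ball gives
\[
 \int_BK_{b_i}(x-y)\,dy\ge\kappa:=\tfrac12K(0)\leb(B(0,r))
 \qquad(x\in B,\ i\ge1).
\]
Let $\mu_n:=\min_{0\le i\le n}\inf_Bq_i$. By \eqref{eq:u},
$u_n\ge\kappa\alpha^\eta\mu_n^{1-\eta}\sum_ia_{i,n}$ on $B$. Moreover
$\mu_n\ge c\alpha\lambda_n>0$, so the last term of \eqref{eq:low} is
$o(\mu_n^{1-\eta})$. Therefore, for all large $n$,
\[
 \inf_Bq_n\ge\tfrac12\kappa\alpha^\eta\mu_n^{1-\eta}.
\]
For such $n$, either $\mu_n=\mu_{n-1}$, or the left-hand side equals $\mu_n$ and
then $\mu_n\ge\alpha(\kappa/2)^{1/\eta}$. Hence $\inf_n\mu_n>0$. Since $f$ is
continuous, this shows that $\udl q>0$ on $\{f>0\}$.

\textbf{Step 3: The lower limit.} By \eqref{eq:low} and
Lemma~\ref{lem:average},
\[
 \udl q\ge\udl u\ge f^\eta\udl q^{\,1-\eta}\qquad\text{on }\{f>0\}.
\]
As $\udl q>0$ there, we obtain $\udl q\ge f$, and then $\udl u\ge f$. Both
inequalities are trivial on $\{f=0\}$. Now \eqref{eq:noise} gives
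$\liminf_ng_n\ge f$ pointwise, so $\liminf_nZ_n\ge1$ by Fatou's lemma. Thus
$Z_n\to1$.

\textbf{Step 4: The upper limit.} Since $Z_n\to1$ and $q_0$ is bounded,
\eqref{eq:q} and \eqref{eq:noise} give
\begin{equation}\label{eq:up}
 q_n\le(1+o(1))\,u_n+o(1).
\end{equation}
Let $Q_n:=\max_{0\le i\le n}\|q_i\|_\infty$, which is finite. By \eqref{eq:u}
and \eqref{eq:up}, for all large $n$,
\[
 \|q_n\|_\infty\le2\|f\|_\infty^\eta Q_n^{1-\eta}+1.
\]
For such $n$, either $Q_n=Q_{n-1}$, or the left-hand side equals $Q_n$ and then
$Q_n\le C$, because $\eta>0$. Hence $\sup_nQ_n<\infty$. By \eqref{eq:up} and
Lemma~\ref{lem:average},
\[
 \ovl q\le\ovl u\le f^\eta\ovl q^{\,1-\eta}<\infty,
\]
so that $\ovl q\le f$.

We have shown that $\udl q=\ovl q=f$. Consequently
$q_{n_k}(x_k)-f(x_k)\to0$ whenever $n_k\to\infty$ and $(x_k)$ converges. Every
sequence in a compact set $A$ has a convergent subsequence, so
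$\sup_A|q_n-f|\to0$. \qed

\subsection{Proof of Proposition~\ref{prop:noise}}\label{sec:noise}

For $i\le n$ we have $w_i\le1/(c\lambda_n)$. By \eqref{eq:a}, all the terms of
the sums $g_n(x)$ and $Z_n$ therefore lie in $[0,m_n]$, where
$m_n:=C\gamma_n\lambda_n^{-\eta}b_n^{-d}$. Assumption~\ref{hyp:rate}-iii) and
\eqref{eq:a} give
\[
 m_n\log n=o(\lambda_n^{1-\eta}),\qquad 1/m_n=O(n),\qquad 1/b_n=O(n),
\]
the last because $b_n\ge b_n^d\ge\gamma_n$ for large $n$. Fix $\delta\in(0,1)$,
let $\theta=\pm\delta$, and set
\[
 V_n:=\frac{\theta(g_n-u_n)-\theta^2u_n}{m_n},\qquad t_n:=(2d+3)\log n
 \qquad(n\ge2).
\]
By \eqref{eq:u}, $g_n$ and $u_n$ are Lipschitz with constant
$C\lambda_n^{-\eta}b_n^{-d-1}$. So $V_n$ is Lipschitz with constant
$C/(\gamma_nb_n)\le Cn^2$. If $V_n$ exceeds $t_n+1$ at some point, the set
$\{V_n\ge t_n\}$ thus contains a ball of radius $1/(Cn^2)$. We apply Markov's
inequality to the volume of this set, then Fubini's theorem and
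Lemma~\ref{lem:chernoff}:
\begin{equation}\label{eq:sup}
 \bP\Big(\sup_{\bR^d}V_n>t_n+1\Big)
 \le Cn^{2d}\int\bP(V_n(x)\ge t_n)\,dx
 \le\frac{Cn^{2d}\ \bE\int u_n}{m_n(e^{t_n}-1-t_n)}=O(n^{-2}).
\end{equation}
Use the Borel--Cantelli lemma for both signs of $\theta$. Almost surely, for all
large $n$,
\[
 |g_n-u_n|\le\delta u_n+\frac{m_n(t_n+1)}\delta
 \le\delta\,(u_n+\lambda_n^{1-\eta})\qquad\text{on }\bR^d.
\]
Next, Lemma~\ref{lem:chernoff} with $S=Z_n$, $U=\int u_n\le1$ and
$\theta=\delta$ gives $\bP(Z_n\ge1+\delta+m_nt_n/\delta)=O(n^{-2})$. So, almost
surely, $Z_n\le1+2\delta$ for all large $n$. Letting $\delta\to0$ along a
sequence completes the proof. \qed

\begin{remark}\label{rem:steps}
Finitely many step sizes may exceed one, as long as the $g_n$ remain
nonnegative, which is implicit in \cite{BDPP24}. Take $k$ with $\gamma_k\le1$,
and start the sums in \eqref{eq:a} and \eqref{eq:u} at $i=k$. The part of $g_n$
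left out is $g_{k-1}\prod_{j=k}^n(1-\gamma_j)$, whose supremum and integral are
$O(a_{k,n})=O(\gamma_n)=o(\lambda_n^{1-\eta})$. Proposition~\ref{prop:noise}
therefore still holds, and Steps 2 to 4 are unchanged.
\end{remark}

\subsection{Proof of Theorem~\ref{th:sub}}

Proposition~\ref{prop:noise} and Lemma~\ref{lem:average} use only that $q_n$ is
an $\cF_n$-measurable density with $q_n\ge\lambda_nq_0$, so they remain valid.
Condition on $\cF_{n-1}$ and $X_n$, with $Z_n>0$. Then $p_n(x)$ is a sum of
$\ell_n$ independent terms in $[0,m_n']$, where
$m_n':=\|K\|_\infty/(\ell_nb_n^d)$. Its mean $g_n(x)/Z_n$ integrates to one. We
have $m_n'\log n=o(\lambda_n^{1-\eta})$ and $1/m_n'=O(n)$, and the functions
$p_n/m_n'$ and $g_n/(Z_nm_n')$ are Lipschitz with constant
$C\ell_n/b_n\le Cn^2$. Hence \eqref{eq:sup} holds with $(p_n,g_n/Z_n,m_n')$ in
place of $(g_n,u_n,m_n)$. As before, almost surely,
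\[
 |p_n-g_n/Z_n|\le o(1)\,(g_n/Z_n+\lambda_n^{1-\eta})
 \qquad\text{whenever }Z_n>0.
\]
It follows that $q_n\ge(1-o(1))g_n-o(\lambda_n^{1-\eta})$, which is also true
when $Z_n=0$. Together with \eqref{eq:noise}, these bounds give \eqref{eq:low},
and they give \eqref{eq:up} once $Z_n\to1$. Each $q_n$ is still bounded, so
Steps 2 to 4 apply. \qed

\section{Technical results}

\begin{lemma}\label{lem:chernoff}
Let $Y_1,\dots,Y_n$ be random variables with values in $[0,m]$, adapted to a
filtration $(\mathcal G_i)_{0\le i\le n}$. For $|\theta|\le1$, set
\[
 S:=\sum_{i=1}^nY_i,\qquad U:=\sum_{i=1}^n\bE[Y_i\mid\mathcal G_{i-1}],\qquad
 V:=\frac{\theta(S-U)-\theta^2U}m.
\]
Then, for every $t>0$,
\[
 \bP(V\ge t)\le\frac{\bE U}{m\,(e^t-1-t)}.
\]
\end{lemma}

\begin{proof}
By scaling, we may take $m=1$. For $y\in[0,1]$, we have
$e^{\theta y}\le1+\theta y+\theta^2y^2\le1+(\theta+\theta^2)y$. Hence
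\[
 \bE[e^{\theta Y_i}\mid\mathcal G_{i-1}]
 \le\exp\big((\theta+\theta^2)\,\bE[Y_i\mid\mathcal G_{i-1}]\big),
\]
and successive conditioning gives $\bE e^V\le1$. Since $\bE S=\bE U$,
\[
 \bE[e^V-1-V]\le-\bE V=\theta^2\,\bE U\le\bE U.
\]
The function $v\mapsto e^v-1-v$ is nonnegative on $\bR$ and increasing on
$[0,\infty)$, so Markov's inequality gives the result.
\end{proof}

\begin{lemma}\label{lem:average}
The functions $u_n$ of \eqref{eq:u} satisfy $\udl u\ge f^\eta\udl q^{\,1-\eta}$
on $\{f>0\}$. If $\sup_n\|q_n\|_\infty<\infty$, they also satisfy
$\ovl u\le f^\eta\ovl q^{\,1-\eta}$ on $\bR^d$.
\end{lemma}

\begin{proof}
Put $h_n:=Tq_n$. Since $f$ is continuous, it suffices to show that
$\udl u\ge\udl h$ and, in the bounded case, that $\ovl u\le\ovl h$. Suppose that
$0<\beta<\udl h(x)$. For some $r>0$, we have $h_n\ge\beta$ on $B(x,2r)$ for all
large $n$. As the $h_n$ are nonnegative, for every large $k$ and all $n\ge k$,
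\[
 \inf_{B(x,r)}u_n\ge\beta\,\Big(\sum_{i=k}^na_{i,n}\Big)\int_{B(0,r/b_k)}K.
\]
By \eqref{eq:a}, the sum tends to $1$ as $n\to\infty$. The integral tends to $1$
as $k\to\infty$. Thus $\udl u(x)\ge\beta$, which proves that $\udl u\ge\udl h$.

If $h_n\le M$ for all $n$, apply the same argument to the nonnegative functions
$M-h_n$. This replaces $u_n$ by $M\sum_ia_{i,n}-u_n$ and yields
$M-\ovl u\ge M-\ovl h$.
\end{proof}

\end{document}
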